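# SN1987A neutrino burst: limits on energy- and time-dependent flavor conversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We use the SN1987A data to constrain an electron antineutrino survival probability $P_{\bar e\bar e}(E,t)$ that is an arbitrary function of energy and time. The existing limit assumes a constant probability, parametrized emission and an asymptotic $\chi^2$ distribution. We remove these assumptions by comparing the numbers of low- and high-energy Kamiokande-II events in the first second. We bound the tail probability of this comparison analytically, for the actual sample size and for all emission histories at once. The $\bar\nu_e$ emission is arbitrary, with energy at most $\mathcal E$ in that second. The $\bar\nu_x$ emission is any superposition of thermal spectra with effective radius at most $R$. For $\mathcal E=5\times10^{52}$ erg and $R=20$ km, the averaged survival probability exceeds 0.13 at 95% C.L. and 0.062 at 99% C.L. Adiabatic conversion with inverted mass hierarchy is rejected at $3\sigma$ for $R\le20$ km, at 99% C.L. for $R\le30$ km and at 95% C.L. for $R\le50$ km. The 99% rejection holds for any radius if the $\bar\nu_x$ temperature is at least 4.5 MeV.

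## 1 Introduction

The events recorded by Kamiokande-II (KII) [1], IMB [2] and Baksan [3] in 1987 remain our only sample of neutrinos from a stellar collapse. They were soon used to limit flavor conversion [4,5], at first on the basis of $\bar\nu_x=(\bar\nu_\mu,\bar\nu_\tau)$ spectra much harder than those predicted today. Later fits found evidence for an early accretion component [6,8], and Pagliaroli et al. [7] noted that it disfavors the inverted hierarchy (IH).

The closest work to ours is that of Dedin Neto, dos Santos, de Holanda and Kemp [9]. They treated $P_{\bar e\bar e}$ as a free constant in a model with accretion and cooling. They found that $P_{\bar e\bar e}\sim0$ is rejected, with a significance of about $3\sigma$ at the IH value.

That result leaves two questions open. First, neutrino-neutrino interactions can make the probability depend strongly on energy and time [10], a case that [9] deferred to future work. The unbinned likelihood does not extend to it, since a free function can be tuned to the individual events. Second, the confidence levels in [9] are asymptotic. The sample is small, and the accretion temperature and mass drop out of the flux at $P_{\bar e\bar e}=0$, where the usual $\chi^2$ calibration need not hold [11]. More recent studies compare the data with specific simulations [12,13] or refine the emission model [14], always for fixed conversion scenarios.

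Here we answer both questions. The low energies of the early KII events have been discussed before [12,15]. We turn them into a limit by proving that a thermal source of given area cannot produce many low-energy events without also producing high-energy ones. To our knowledge, this is the first SN1987A limit on an arbitrary $P_{\bar e\bar e}(E,t)$. It involves no fit or simulation, and its numbers follow from the short sums given below.

Section 2 defines the emission, the conversion and the detector response. Section 3 derives the test. Section 4 gives the limits and their range of validity, and section 5 concludes.

## 2 Model for the neutrino signal

### 2.1 Neutrino Emission

Let $\phi^0_e(E,t)$ and $\phi^0_x(E,t)$ be the numbers of $\bar\nu_e$ and of one $\bar\nu_x$ species emitted per unit energy and time. We need them only in a window $\mathcal W$ of one second, defined in section 2.4.

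**Electron antineutrinos.** We assume only a bound on the emitted energy,

$$\int_{\mathcal W}dt\int dE\;E\,\phi^0_e(E,t)\le\mathcal E. \tag{1}$$

About half of the $3\times10^{53}$ erg released by the collapse leaves in the first second, shared among six species [12]. Our reference value $\mathcal E=5\times10^{52}$ erg assigns a third of this to $\bar\nu_e$. We also give results for $10^{53}$ erg.

**Non-electron antineutrinos.** We allow any superposition of Fermi-Dirac spectra,

$$\phi^0_x(E,t)=\frac{\pi c}{(hc)^3}E^2\int f(E/T)\,dA_t(T),\qquad f(z)=\frac1{1+e^z}, \tag{2}$$

where $dA_t(T)\ge0$ is the area radiating at temperature $T$ at time $t$. We bound only the time average of the total area,

$$\frac1{1\,{\rm s}}\int_{\mathcal W}dt\int dA_t(T)\le4\pi R^2. \tag{3}$$

This covers any cooling law, a contracting or diluted neutrinosphere, and $\bar\nu_x$ emission during accretion.

The time-dependent models of [9] have this form with $R=R_c$, and their IH fit with accretion gives $R_c=15^{+8}_{-5}$ km. A fit to the $\nu_x$ emission of three-dimensional simulations gives the radius $17.4\,(1+1.3\,e^{-t/0.48\,{\rm s}})$ km [14]. Its root mean square over any one-second window is below 28 km.

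### 2.2 Flavor Conversion

With equal $\bar\nu_\mu$ and $\bar\nu_\tau$ emission, the $\bar\nu_e$ spectrum after conversion is

$$\phi_e=P_{\bar e\bar e}\,\phi^0_e+(1-P_{\bar e\bar e})\,\phi^0_x. \tag{4}$$

The function $P_{\bar e\bar e}(E,t)\in[0,1]$ is arbitrary. It may include spectral splits, fast conversions, shock effects and Earth matter effects. Adiabatic MSW conversion alone gives the constant 0.68 for the normal hierarchy (NH) and $\sin^2\theta_{13}\simeq0.022$ for the IH [16].

We constrain the larger of two averages,

$$\bar P=\max\left\{\frac{\iint P_{\bar e\bar e}\,E\,\phi^0_e}{\iint E\,\phi^0_e},\;\frac{\iint P_{\bar e\bar e}\,w_h\,\phi^0_x}{\iint w_h\,\phi^0_x}\right\}. \tag{5}$$

The integrals run over energy and over $\mathcal W$, and $w_h$ is the high-energy response defined below. The first average is the fraction of the $\bar\nu_e$ energy that survives. The second is the fraction of potential high-energy $\bar\nu_x$ events that remains unconverted. An average with zero denominator is set to zero.

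For a constant probability, $\bar P=P_{\bar e\bar e}$. In general $\bar P\le\sup P_{\bar e\bar e}$.

### 2.3 Detection

As in [9], we consider inverse beta decay (IBD) and use the KII response of Vissani [17], summarized in Appendix B. We call an event *soft* if its measured energy is between 4.5 and 15 MeV, and *hard* if it is above 15 MeV. These are the analysis thresholds of KII and IMB in [17].

The expected number of events per emitted antineutrino is

$$w_j(E)=\frac{N_p\,\sigma_{\rm IBD}(E)\,\eta(E_+)\,g_j(E_+)}{4\pi D^2},\qquad j=s,h. \tag{6}$$

Here $E_+$ is the positron energy, $\eta$ the intrinsic efficiency, and

$$g_h=\Phi(v),\quad g_s=\Phi(u)-\Phi(v),\quad u=\frac{E_+-4.5\,{\rm MeV}}{\sigma_E},\quad v=\frac{E_+-15\,{\rm MeV}}{\sigma_E}, \tag{7}$$

with $\Phi$ the normal distribution function and $\sigma_E(E_+)$ the resolution.

The soft yield per unit emitted energy, $w_s/E$, has a single maximum. At $E=12$, 13, 14 and 15 MeV it equals 2.08, 2.18, 2.16 and 2.00 events per $10^{52}$ erg, and it peaks at 2.19. Hence

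$$w_s(E)\le\kappa E,\qquad\kappa=2.2/(10^{52}\,{\rm erg}). \tag{8}$$

### 2.4 Off-set time

We start the clock at the time $t_*$ of the first hard event, where background is negligible, and take $\mathcal W=(t_*,t_*+1\,{\rm s}]$. Given $t_*$, the later events still form a Poisson process with the original rate. All probabilities below are conditional on $t_*$. No off-set time therefore has to be fitted, and (1)–(3) need to hold only in the window that actually occurred.

We do not use IMB and Baksan, whose clocks cannot be aligned with this window. Leaving them out does not affect the coverage.

### 2.5 Background Modeling

KII expects 5.6 background events above 4.5 MeV in 30 s [17], so at most $B=0.19$ soft background events are expected in $\mathcal W$. Neglecting the hard background is conservative.

## 3 Statistical Analysis

The numbers $n_s$ and $n_h$ of soft and hard events in $\mathcal W$ are independent Poisson variables, with means $\mu_s$ and $\mu_h$. Our statistic is

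$$K=n_s-n_h, \tag{9}$$

which follows a Skellam distribution [19].

The first KII event has 20 MeV and sets $t_*$. The next five have 13.5, 7.5, 9.2, 12.8 and 6.3 MeV and arrive within 0.686 s. The following one arrives at 1.541 s. Thus $K=5$.

The p-value of the hypothesis $\bar P\le p$ is the supremum of ${\rm Prob}(K\ge5)$ over everything the hypothesis allows, as is standard for exact Poisson tests [20]. We bound it in three steps.

### 3.1 Soft and hard events from a thermal source

The event rates from a fully converted blackbody of radius 10 km are

$$S(T)=\int W_s(E)f(E/T)\,dE,\qquad H(T)=\int W_h(E)f(E/T)\,dE, \tag{10}$$

where $W_j=4\pi(10\,{\rm km})^2\,\pi c\,(hc)^{-3}E^2w_j$. We first show that $S$ is a concave function of $H$, by an argument familiar from total positivity [21].

The ratio $g_s/g_h=\Phi(u)/\Phi(v)-1$ decreases with energy. To see this, note that $0<E_+\sigma_E'\le\sigma_E$ implies $0<u'<v'$. Also $u>v$, and $\Phi'/\Phi$ is decreasing. So $\ln\Phi(u)-\ln\Phi(v)$ has a negative derivative.

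The slope $b(T)=S'(T)/H'(T)$ is the average of $g_s/g_h$ with weight $W_h\,\partial_Tf$, where

$$\partial_Tf=\frac{E}{4T^2\cosh^2(E/2T)}. \tag{11}$$

For $T_2>T_1$, the ratio of the weights is proportional to $\cosh^2(E/2T_1)/\cosh^2(E/2T_2)$, which increases with $E$. Raising $T$ thus moves weight to higher energies, so $b(T)$ decreases. This proves concavity. Since $S=H=0$ at $T=0$, the ratio $S/H$ also decreases with $T$.

Now define

$$a(b)=\sup_{T>0}\,[S(T)-bH(T)]. \tag{12}$$

By concavity, the supremum for $b=b(T_0)$ is attained at $T_0$. Table 1 lists five such points.

**Table 1.** Blackbody rates for a radius of 10 km (see Appendix B).

| $T$ [MeV] | $S$ [s$^{-1}$] | $H$ [s$^{-1}$] | $b$ | $a(b)$ [s$^{-1}$] |
|---|---|---|---|---|
| 3.0 | 0.0562 | 0.0396 | 0.806 | 0.0242 |
| 3.5 | 0.1019 | 0.1150 | 0.486 | 0.0460 |
| 4.0 | 0.1619 | 0.2719 | 0.313 | 0.0769 |
| 4.5 | 0.2341 | 0.5577 | 0.210 | 0.1169 |
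| 5.0 | 0.3160 | 1.031 | 0.146 | 0.1658 |

As a supremum of linear functions, $a(b)$ is convex, so it lies below the chords joining these points. On the four chords, in the order of the table, the product $b\,a$ is at most 0.0230, 0.0247, 0.0254 and 0.0252 s$^{-1}$. Rounding up, we have for every temperature

$$S(T)\le bH(T)+\frac{0.026\ {\rm s}^{-1}}{b},\qquad0.15\le b\le0.80. \tag{13}$$

This inequality is linear in the flux, so we can integrate it over $dA_t(T)$ and over $\mathcal W$. With $S_x=\iint w_s\phi^0_x$ and $H_x=\iint w_h\phi^0_x$, equation (3) gives

$$S_x\le bH_x+\frac{0.026}{b}\left(\frac R{10\,{\rm km}}\right)^2. \tag{14}$$

### 3.2 Tail probability

Write $x=\mu_s$, $y=\mu_h$, and let $Q_n(x)$ be the probability that a Poisson variable of mean $x$ is at least $n$. Then

$$G(x,y)\equiv{\rm Prob}(K\ge5)=e^{-y}\sum_{j\ge0}\frac{y^j}{j!}\,Q_{5+j}(x). \tag{15}$$

Let $\pi_n={\rm Prob}(K=n)$ and $\rho_n=\pi_n/\pi_{n-1}$. The Poisson formula gives

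$$\partial_x\pi_n=\pi_{n-1}-\pi_n,\qquad\partial_y\pi_n=\pi_{n+1}-\pi_n,\qquad n\pi_n=x\pi_{n-1}-y\pi_{n+1}. \tag{16}$$

It follows that $\partial_xG=\pi_4$, $\partial_yG=-\pi_5$, and

$$x/\rho_n=n+y\rho_{n+1}. \tag{17}$$

Moreover, $\rho_{n+1}\le\rho_n$, because a convolution of log-concave sequences is log-concave.

Choose a point $(x_0,y_0)$ and set $\lambda=\rho_5(x_0,y_0)$ and $m=x_0-\lambda y_0$. We claim that, if $m>0$ and $\lambda\le1/2$,

$$G(x,y)\le G(x_0,y_0)\quad\text{for all }y\ge0\text{ and }0\le x\le m+\lambda y. \tag{18}$$

Since $G$ increases with $x$, it suffices to consider the line $x=m+\lambda y$. Along it, $dG/dy=\pi_4(\lambda-\rho_5)$. Put $\delta=\rho_5-\rho_6$. Equations (16) and (17) give

$$\frac{d\ln\rho_5}{dy}=\lambda\left(\frac1{\rho_5}-\frac1{\rho_4}\right)-\delta=\frac\lambda x-\delta\left(1+\frac{\lambda y}x\right). \tag{19}$$

Equation (17) also gives $x(1/\rho_6-1/\rho_5)=1-y(\rho_6-\rho_7)\le1$, so $\delta\le\rho_5^2/x$. At any point where $\rho_5=\lambda$, we therefore have

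$$\frac{d\ln\rho_5}{dy}\ge\frac\lambda x\left[1-\lambda\left(1+\frac{\lambda y}x\right)\right]>0, \tag{20}$$

because $\lambda y<x$ and $\lambda\le1/2$. Thus $\rho_5-\lambda$ can cross zero only upwards, and does so only at $y_0$. Along the line, $G$ increases up to $y_0$ and decreases afterwards, which proves (18).

Table 2 lists the lines we use. The value of $G$ follows from (15), and $\lambda$ from iterating (17) as a continued fraction. Both $\lambda$ and $m$ are rounded down, which preserves (18).

**Table 2.** On and below each line $\mu_s=m+\lambda\mu_h$, ${\rm Prob}(K\ge5)$ is at most $G$. The $3\sigma$ level is 0.0027, corresponding to $\Delta\chi^2=9$ in [9].

| C.L. | $y_0$ | $x_0$ | $G$ | $\lambda$ | $m$ |
|---|---|---|---|---|---|
| 95% | 1 | 2.38 | 0.0493 | 0.442 | 1.937 |
| 95% | 2 | 2.85 | 0.0496 | 0.487 | 1.874 |
| 99% | 1 | 1.55 | 0.00987 | 0.295 | 1.254 |
| 99% | 2 | 1.87 | 0.00997 | 0.335 | 1.199 |
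| 99% | 5 | 3.03 | 0.00990 | 0.435 | 0.850 |
| $3\sigma$ | 1 | 1.13 | 0.00267 | 0.217 | 0.912 |
| $3\sigma$ | 2 | 1.365 | 0.00268 | 0.251 | 0.862 |
| $3\sigma$ | 5 | 2.25 | 0.00259 | 0.344 | 0.526 |
| 99.9% | 1 | 0.90 | 0.000997 | 0.174 | 0.725 |

### 3.3 Rejection condition

Suppose that $\bar P\le p$. Equations (1), (4), (5) and (8) give

$$\mu_s\le B+\kappa\mathcal E\,p+S_x,\qquad\mu_h\ge(1-p)H_x. \tag{21}$$

Take a line of Table 2 and apply (14) with $b=\lambda(1-p)$, assumed to lie in the range of (13). Then $bH_x\le\lambda\mu_h$. So $\mu_s\le m+\lambda\mu_h$ whenever

$$\boxed{\;B+\kappa\mathcal E\,p+\frac{0.026}{\lambda(1-p)}\left(\frac R{10\,{\rm km}}\right)^2\le m\;} \tag{22}$$

Together with (18), this gives our main result. *If (22) holds, then ${\rm Prob}(K\ge5)$ is at most the tabulated $G$, for every emission obeying (1)–(3) and every function $P_{\bar e\bar e}(E,t)$ with $\bar P\le p$.* Since $K=5$ was observed, all these scenarios are rejected at the corresponding confidence level.

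## 4 Results and Discussion

### 4.1 Limits for a bounded radius

Table 3 shows the values of $p$ allowed by (22), rounded down. As an example, take $R=20$ km, $\mathcal E=5\times10^{52}$ erg and $p=0.022$, with the $3\sigma$ line at $y_0=2$. The left side of (22) is

$$0.19+0.242+0.424=0.856<0.862,$$

so the IH value is rejected at $3\sigma$.

**Table 3.** Lower limits at 95% C.L. / 99% C.L. / $3\sigma$, from the lines with $y_0=1$ or 2. A dash means no limit. The last column assumes quasi-thermal $\bar\nu_e$ spectra.

| $R$ [km] | $\bar P$, $\mathcal E=5\times10^{52}$ erg | $\bar P$, $\mathcal E=10^{53}$ erg | $\sup P_{\bar e\bar e}$, $\mathcal E=5\times10^{52}$ erg |
|---|---|---|---|
| 15 | 0.144 / 0.077 / 0.040 | 0.072 / 0.038 / 0.020 | 0.210 / 0.112 / 0.058 |
| 20 | 0.134 / 0.062 / 0.022 | 0.067 / 0.031 / 0.011 | 0.194 / 0.090 / 0.032 |
| 30 | 0.105 / 0.026 / – | 0.053 / 0.013 / – | 0.149 / 0.037 / – |
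| 40 | 0.069 / – / – | 0.036 / – / – | 0.098 / – / – |
| 50 | 0.028 / – / – | 0.014 / – / – | 0.039 / – / – |

The row $R=30$ km covers the simulated $\bar\nu_x$ radius quoted in section 2.1. At the reference energy, adiabatic IH conversion is then rejected at 99% C.L. If the hierarchy is inverted, some further effect must have raised $\bar P$ above 0.10 (95% C.L.), whatever its energy and time dependence.

The limits on $\bar P$ allow even a monochromatic $\bar\nu_e$ flux at the most favorable energy. They improve if $\phi^0_e$ is a superposition of pinched spectra $E^\alpha e^{-E/\theta}$ with $\alpha\le5$, which includes the usual range [22].

It is enough to treat $\alpha=5$. A gamma variable of smaller shape is the product of a gamma variable of shape 6 and an independent beta variable, so each spectrum with $\alpha<5$ is a mixture of spectra with $\alpha=5$. The soft yield per unit energy is then

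$$\frac1{720\,\theta^7}\int w_s(E)\,E^5e^{-E/\theta}\,dE. \tag{23}$$

In the variable $\ln E$, this is the convolution of the unimodal function $w_s/E$ with a log-concave density. It is therefore unimodal in $\theta$ [23]. At $\theta=1.5$, 1.8 and 2.0 MeV it equals 1.34, 1.44 and 1.41 per $10^{52}$ erg, and it peaks at 1.44.

Under the hypothesis that $P_{\bar e\bar e}(E,t)\le p$ throughout the window, we may thus use $\kappa=1.5/(10^{52}\,{\rm erg})$ in (22). This gives the last column of Table 3, which applies in particular to a constant probability. For $R\le15$ km, the last line of Table 2 then rejects the IH at 99.9% C.L., since $0.19+0.165+0.344<0.725$.

### 4.2 Limits for an arbitrary radius

The bound on the area can be replaced by a bound on the temperature. Suppose that every component in (2) has $T\ge T_{\min}$. Since $S/H$ decreases, $S_x\le H_x\,S(T_{\min})/H(T_{\min})$. By (21), the condition $\mu_s\le m+\lambda\mu_h$ then holds if

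$$\lambda(1-p)\ge\frac{S(T_{\min})}{H(T_{\min})}\qquad\text{and}\qquad B+\kappa\mathcal E\,p\le m. \tag{24}$$

The ratio is 0.420 at 4.5 MeV and 0.307 at 5 MeV. The lines with $y_0=5$ give, for any radius and any $\bar\nu_e$ spectrum:

- $\bar P>0.03$ at 99% C.L., if $T_{\min}=4.5$ MeV and $\mathcal E=10^{53}$ erg;
- $\bar P>0.03$ at $3\sigma$, if $T_{\min}=5$ MeV and $\mathcal E=5\times10^{52}$ erg.

For comparison, the fitted $\nu_x$ temperature of [14] rises from 4.4 to 5.0 MeV in the first second.

Some assumption on each flavor is unavoidable. Without an energy bound, any spectrum $\phi_e$ is reproduced for any constant $p>0$ by $\phi^0_e=\phi_e/p$ and $\phi^0_x=0$. Without a restriction on $\bar\nu_x$, it is reproduced by $\phi^0_x=\phi_e$ and $P_{\bar e\bar e}=0$.

### 4.3 Limitations of the test

**Choice of statistic.** The coverage is guaranteed for the statistic (9), but we chose it knowing the data. We used conventional values for the bands and the window, rather than the narrowest ones that contain the five events. A trials factor can be applied directly to the p-values. For the IH at the reference energy, a 95% rejection survives a factor of 18 for $R\le20$ km and a factor of 5 for $R\le30$ km.

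**Threshold.** The 6.3 MeV event may well be background. With the original 7.5 MeV threshold, $K=4$ and $B=0.02$ [17], while (8) and (14) remain upper bounds. The proof of (18) holds with all indices lowered by one. The point $(x_0,y_0)=(1,1)$ gives $G=0.0084$, $\lambda=0.238$ and $m=0.761$. At the reference energy, the IH is still rejected at 99% C.L. for $R\le20$ km.

**Other channels.** We neglect elastic scattering on electrons, which we estimate at a few tenths of an event in the window. Any additional soft contribution simply adds to $B$ in (22). At the reference energy, the $3\sigma$ rejection at 20 km has no room for it. The 99% rejection at 20 km tolerates 0.45 additional events, and the 95% rejection at 30 km tolerates 0.95.

**Non-thermal $\bar\nu_x$.** Suppose the spectrum lies below one of the form (2) and keeps a fraction $\xi$ of its hard events. The same derivation applies with $b=\xi\lambda(1-p)$, so $R^2$ is replaced by $R^2/\xi$ in (22). We also take the detector response as known.

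**Interpretation.** Rejecting small $\bar P$ does not show that any given model with large $\bar P$ fits the data. Li et al. [12] find that many simulations are in tension with the early events for all the conversion scenarios they consider, whereas Fiorillo et al. [13] find agreement for their models.

## 5 Conclusion

We have shown that the SN1987A limit on flavor conversion extends to survival probabilities with arbitrary energy and time dependence, and that it can be established without a large-sample approximation. The result is the single inequality (22). It can be applied to any conversion model once the $\bar\nu_e$ energy, the $\bar\nu_x$ emitting area and the average (5) are known.

For $\mathcal E=5\times10^{52}$ erg and $R\le20$ km, we find $\bar P>0.13$ at 95% C.L., and adiabatic IH conversion is rejected at $3\sigma$. For the larger radii found in simulations, the rejection is at 99% C.L. The test gives no upper limit on $\bar P$.

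## Appendix A: Comparing results with other works

The analysis of [9] assumes a constant $P_{\bar e\bar e}$, fixed functional forms for both emission phases, a fixed radius and a flavor temperature ratio. We need none of these. At its best-fit IH radius of 15 km, our $3\sigma$ exclusion reaches 0.040, or 0.058 for quasi-thermal spectra, compared with about 0.022 in [9].

The two sets of hypotheses are not nested. The scan of [9] extends to $R_c=100$ km, and we obtain no limit for a source that is both this large and cold. For $R>20$ km, the significance we establish from (1)–(3) alone is below the nominal $3\sigma$ of [9].

That scan also bounds the accreting mass, $M_a\le0.6\,M_\odot$, rather than the energy. According to [8], the initial accretion luminosity is roughly

$$1.1\times10^{53}\,\frac{M_a}{0.15\,M_\odot}\left(\frac{T_a}{2.5\,{\rm MeV}}\right)^6\ {\rm erg/s}.$$

For the best fits of [9], the time profile integrates to about 0.35 s. The NH fit ($T_a=1.95$ MeV) then emits about $4\times10^{52}$ erg in the first second, within our reference bound. The IH fit ($T_a=3.15$ MeV) emits about $6\times10^{53}$ erg in $\bar\nu_e$ alone. This exceeds the total for all species in every model of [13], which is at most $4.3\times10^{53}$ erg. Condition (1) removes such solutions.

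## Appendix B: Detection information

We take $D=50$ kpc and $N_p=1.43\times10^{32}$. With energies in MeV, the response of [17] is

$$E_+=\frac{E-1.293}{1+E/938.3},\qquad\eta=0.93\left[1-\frac{0.2}{E_+}-\left(\frac{2.5}{E_+}\right)^2\right],\qquad\sigma_E=1.27\sqrt{\frac{E_+}{10}}+\frac{E_+}{10},$$

with $\eta=0$ below 2.6 MeV. The cross section [18] is

$$\sigma_{\rm IBD}=10^{-43}\,{\rm cm}^2\;p_eE_e\,\exp\left(-0.07056\,\ell+0.02018\,\ell^2-0.001953\,\ell^4\right),$$

where $\ell=\ln E$, $E_e=E-1.293$ and $p_e$ is the corresponding momentum. It follows that

$$W_j=2.969\times10^{-4}\,E^2\,\frac{\sigma_{\rm IBD}}{10^{-42}\,{\rm cm}^2}\,\eta\,g_j\ \ {\rm MeV^{-1}s^{-1}},\qquad\frac{w_j}E=\frac{1.005\times10^4\,W_j}{E^3}\ \text{per }10^{52}\ {\rm erg}.$$

**Table 4.** Weights in MeV$^{-1}$s$^{-1}$, with $E$ in MeV.

| $E$ | $W_s$ | $W_h$ | $E$ | $W_s$ | $W_h$ |
|---|---|---|---|---|---|
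| 6 | 0.0075 | 0 | 36 | 0.018 | 31.0 |
| 9 | 0.0987 | 0 | 39 | 0.009 | 42.1 |
| 12 | 0.3584 | 0.0113 | 42 | <0.01 | 55.6 |
| 15 | 0.6720 | 0.2836 | 45 | <0.01 | 72.0 |
| 18 | 0.6786 | 1.349 | 48 | <0.01 | 91.4 |
| 21 | 0.4663 | 3.315 | 51 | <0.01 | 114 |
| 24 | 0.263 | 6.174 | 54 | <0.01 | 141 |
| 27 | 0.136 | 10.10 | 57 | <0.01 | 172 |
| 30 | 0.069 | 15.35 | 60 | <0.01 | 207 |
| 33 | 0.035 | 22.24 | | | |

Table 1 follows from the trapezoidal sums

$$S=3\sum W_sf,\qquad H=3\sum W_hf,\qquad b=\frac{\sum W_sEf(1-f)}{\sum W_hEf(1-f)}.$$

The terms above 60 MeV are included as a geometric tail and add less than 1% to $H$. Equation (23) is evaluated on the same grid.

Shifting the grid by half a step changes $S(4.5\,{\rm MeV})$ by 0.1%, well below the 2% margin in (13). As a check of the normalization, these weights give 14.5 KII events for the reference fluence of [17] ($5\times10^{52}$ erg with a Maxwell-Boltzmann temperature of 4 MeV), compared with 14.4 quoted there.
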